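\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\mathcal{R}_\varepsilon}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title[Error Estimates for a Branched Thin Fracture]
{A Direct Energy Proof of Error Estimates for Reactive Transport in a Bulk Domain with a Branched Thin Fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reaction and diffusion in a planar domain, coupled through nonlinear fluxes to advection-dominated transport in a three-branched fracture of width $\mathcal O(\eps)$. Mel'nyk and Rohde constructed a multiscale approximation of the solution and proved error estimates whose orders depend on the angles between the branches. We give a short proof of these estimates. A piecewise linear weight in the energy identity takes the place of the node layer, and a shift of the bulk limit by $\mathcal O(\eps)$ takes the place of the corner analysis. The resulting bounds are stronger, and their orders do not depend on the angles. They are $\eps$ for the concentration and $\eps^{1/2}$ for its gradient in the normalized norms of the fracture, and $\eps\sqrt{|\log\eps|}$ in the energy norm of the bulk.
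\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A narrow crack in a porous solid can carry a dissolved substance much faster than the surrounding material. In computations the crack is usually replaced by a curve, and one wants to know the error of this replacement. For a single layer between two bulk domains, error estimates are given in \cite{GJN,MPR}. Advection-dominated transport without a surrounding medium is treated in \cite{MR22,MR23} for thin junctions and in \cite{EP} for metric graphs. Estimates for a branched fracture coupled to a bulk are due to Mel'nyk and Rohde \cite{MR}, and theirs is the only proof known to us.

In their model a fracture $\Rr$, made of three branches and a small node, separates three bulk regions $\Omega^{(i)}_\eps$. The concentrations satisfy
\[
\partial_tu^{(i)}_\eps-D_i\Delta u^{(i)}_\eps+F_i(u^{(i)}_\eps,x,t)=f_i\ \text{ in }\Omega^{(i)}_\eps,\qquad
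\partial_tw_\eps-\eps\Delta w_\eps+\operatorname{div}(w_\eps V_\eps)=0\ \text{ in }\Rr,
\]
with nonlinear flux conditions on the walls. As $\eps\to0$ the fracture tends to a graph whose edges form angles $\theta_i<\pi$. Approximations $\mathfrak A_\eps$ and $\mathfrak U^{(i)}_\eps$ are built in \cite{MR} from regular terms, outflow layers, a node layer and corner layers. Write $\|\cdot\|_O$ for the norm of $L^2(O)$ and put
\begin{gather*}
E_0:=|\Rr|^{-1/2}\sup_{t}\|\mathfrak A_\eps-w_\eps\|_{\Rr},\qquad
E_1:=|\Rr|^{-1/2}\|\nabla(\mathfrak A_\eps-w_\eps)\|_{\Rr\times(0,T)},\\
E^{(i)}:=\sup_t\|\mathfrak U^{(i)}_\eps-u^{(i)}_\eps\|_{\Omega^{(i)}_\eps}
+\|\nabla(\mathfrak U^{(i)}_\eps-u^{(i)}_\eps)\|_{\Omega^{(i)}_\eps\times(0,T)} .
\end{gather*}
The main result \cite[Theorem~4.1]{MR} says that, for any $\mu_i\in(1,\pi/\theta_i)$ and all small $\eps$,
\begin{equation}\label{MR-est}
\begin{gathered}
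E_0\le C(\eps+\varkappa_\eps),\qquad E_1\le C(\eps^{1/2}+\eps^{-1/2}\varkappa_\eps),\\
E^{(i)}\le C(\eps^{\mu_i-1}+\eps|\log\eps|+\varkappa_\eps),\qquad
\varkappa_\eps:=\sum_{k=1}^3\eps^{\mu_k-1/2}\sqrt{|\log\eps|}.
\end{gathered}
\end{equation}
Its proof uses H\"older regularity and corner asymptotics of the bulk limit, matches the layers to the regular terms, and computes the residuals of all of them.

We prove, for the same approximations, that
\begin{equation}\label{new-est}
E_0\le C\eps,\qquad E_1\le C\eps^{1/2},\qquad E^{(i)}\le C\eps\sqrt{|\log\eps|}.
\end{equation}
Each of these bounds implies the corresponding one in \eqref{MR-est}. The argument has three parts.

(i) In the fracture we test the error equation with the error times a bounded weight. The weight drops by a fixed amount over a distance $\eps$ in one outgoing branch. Advection then gives a positive term that controls the error on the node, so the flux through the node wall can be treated as a bounded source. No node layer is needed, and the fracture estimate is independent of the bulk.

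(ii) In the bulk we move the limit solution by a map which sends the edges of the graph onto the lines of the fracture walls. Near the vertex this map is a translation. Only $H^2$-regularity is used, and it holds for every angle below $\pi$.

(iii) The remaining terms of $\mathfrak A_\eps$ and $\mathfrak U^{(i)}_\eps$ are no larger than the errors obtained in (i) and (ii). We bound their size and never substitute them into the equations.

The limit problems, the correctors and the use of energy estimates come from \cite{MR}, but no statement proved there is used. Weights decreasing along the flow are familiar in the numerical analysis of advection \cite{JNP,AM}. Gaining a local term from the derivative of a bounded weight is the idea of Kato's smoothing estimate \cite{Kato} and of Alinhac's ghost weight \cite{Al}. Comparing solutions on nearby domains by translations or maps close to the identity is also classical; see \cite{SS,AB}. Our contribution is to apply these two devices at the scale of the node.

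Section~\ref{S2} states the problem. Section~\ref{S3} defines the terms of the asymptotics and bounds them. Section~\ref{S4} computes two residuals and proves the theorem, and Section~\ref{S5} contains final comments. The higher-order terms of \S\,\ref{higher} enter only the last step of the proof.

\section{Problem statement}\label{S2}

Throughout, $\eps$ is sufficiently small and $B_r:=\{|x|<r\}$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\eps$, of $t\in[0,T]$ and of the test function. The notation $\mathcal O(\cdot)$ has the same uniformity.

\subsection{Geometry}
Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be unit vectors whose rays cut the plane into sectors with openings $\theta_1,\theta_2,\theta_3<\pi$. On the $j$th branch we use the coordinates $s=x\cdot\mathbf e_j$ and $y=x\cdot\mathbf e_j^\perp$. The scaled variables are $\xi=x/\eps$, $\sigma=s/\eps$ and $\eta=y/\eps$.

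The unbounded junction $\Xi$ has a $C^3$ boundary. It consists of a bounded Lipschitz domain $\Xi^{(0)}\ni0$, three disjoint half-strips, and the openings between them:
\[
\Xi^{(j)}=\{\sigma>\ell_0,\ |\eta|<h_j\},\qquad \Upsilon^{(j)}=\{\sigma=\ell_0,\ |\eta|<h_j\}\subset\partial\Xi^{(0)} .
\]
The fracture $\Rr$ is obtained from $\eps\Xi$ by cutting the $j$th strip at $s=\ell_j$. Its node is $\Rr^{(0)}=\eps\Xi^{(0)}$, and its branches are $\Rr^{(j)}=\{\eps\ell_0<s<\ell_j,\ |y|<\eps h_j\}$.

The fracture lies in a bounded $C^3$ domain $\Omega$. Near $\ell_j\mathbf e_j$ the boundary $\partial\Omega$ is a straight segment containing the end of $\Rr^{(j)}$. The edges $\mathcal I_j=\{s\mathbf e_j:0\le s<\ell_j\}$ divide $\Omega$ into domains $\Omega^{(i)}$ with angles $\theta_i$ at the origin, and $\Omega^{(i)}_\eps=\Omega^{(i)}\setminus\overline{\Rr}$. The interface between $\Omega^{(i)}_\eps$ and $\Rr$ consists of a node wall $\Gamma^{(i,0)}_\eps=\eps\Gamma^{(i,0)}\subset\Omega^{(i)}$ and two lateral walls $\Gamma^{(i,j)}_\eps\subset\partial\Rr^{(j)}$. In a pair $(i,j)$, the index $j$ always refers to one of the two edges bounding $\Omega^{(i)}$.

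When $i$ is fixed we often omit it and write $G=\Omega^{(i)}$, $G_\eps=\Omega^{(i)}_\eps$. Let $\mathbf n_j$ be the unit normal to $\mathcal I_j$ pointing into $G$. Since $0<\theta_i<\pi$, there is a vector $\mathbf c$ with
\begin{equation}\label{apex}
\mathbf c\cdot\mathbf n_j=h_j\quad\text{for both edges of }G .
\end{equation}
Let $\mathfrak K$ be the component of $\mathbb R^2\setminus\overline\Xi$ adjacent to $\Gamma^{(i,0)}$. Fix $R\ge|\mathbf c|+1$ so large that $\overline{\Xi^{(0)}}\subset B_R$, that $\mathfrak K$ coincides outside $B_R$ with the sector $\{(\xi-\mathbf c)\cdot\mathbf n_j>0\text{ for both }j\}$, and that $\mathfrak K\cap B_{2R}$ is a connected Lipschitz domain.

\subsection{The advection field}
In $\Rr^{(j)}$,
\[
V_\eps=a_j(s)\,\mathbf e_j+\eps\,b_j(s,y/\eps)\,\mathbf e_j^\perp,\qquad a_j,b_j\in C^5,\qquad a_1<0,\quad a_2,a_3>0 .
\]
The function $a_j$ equals a constant $\vv_j$ near $s=0$, and $b_j$ vanishes near $s=0$ and $s=\ell_j$. In the node $V_\eps(x)=V(x/\eps)$, where $V$ is bounded and
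\begin{equation}\label{divfree}
\int_{\Xi^{(0)}}V\cdot\nabla\psi\,d\xi=\sum_{j=1}^3\vv_j\int_{\Upsilon^{(j)}}\psi\,dl\qquad\text{for all }\psi\in W^{1,1}(\Xi^{(0)}).
\end{equation}
In particular $\sum_jh_j\vv_j=0$. We extend $V$ to $\Xi$ by $V=\vv_j\mathbf e_j$ in $\Xi^{(j)}$. It is then divergence free and tangent to $\partial\Xi$.

\subsection{The initial--boundary value problem}
The diffusion constants $D_i$ are positive, and the data satisfy the following conditions.
\begin{description}
\item[A1] The functions $F_i(u,x,t)$, $f_i(x,t)$, $\Psi_0(u,w,\xi,t)$, $\Phi_0(u,w,\xi,t)$, $\Psi^{(i,j)}(u,w,s,t)$ and $\Phi^{(i,j)}(u,w,s,t)$ are of class $C^1$. They and their first derivatives are bounded, and the functions vanish at $t=0$.
\item[A2] $F_i$ and $f_i$ vanish for $x$ outside a compact subset of $\Omega^{(i)}$. For some $\delta_0>0$, $\Psi^{(i,j)}$ and $\Phi^{(i,j)}$ vanish unless $\delta_0\le s\le\ell_j-\delta_0$.
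\item[A3] $\partial_uF_i\ge0$ and $\partial_u\Psi^{(i,j)}\ge0$.
\item[A4] $q_j\in C^4([0,T])$ and $q_j(0)=0$. The first four derivatives of $q_1$ vanish at $0$.
\end{description}

Let $\mathcal H^{(i)}_\eps\subset H^1(\Omega^{(i)}_\eps)$, $\mathcal H^{(i)}\subset H^1(\Omega^{(i)})$ and $\mathcal H^f_\eps\subset H^1(\Rr)$ be the subspaces of functions that vanish on $\partial\Omega$. Put
\[
\mathfrak a_\eps(w,\phi):=\int_{\Rr}(\eps\nabla w-wV_\eps)\cdot\nabla\phi\,dx .
\]
A weak solution consists of $u^{(i)}_\eps\in L^2(0,T;\mathcal H^{(i)}_\eps)$ and $w_\eps\in L^2(0,T;H^1(\Rr))$, with time derivatives in $L^2(0,T;(\mathcal H^{(i)}_\eps)^*)$ and $L^2(0,T;(\mathcal H^f_\eps)^*)$. These functions vanish at $t=0$, and $w_\eps=q_j(t)$ at $s=\ell_j$. For a.e.\ $t$,
\begin{multline}\label{weak-u}
\langle\partial_tu^{(i)}_\eps,\phi\rangle+\int_{\Omega^{(i)}_\eps}\Big(D_i\nabla u^{(i)}_\eps\cdot\nabla\phi+\big(F_i(u^{(i)}_\eps,x,t)-f_i\big)\phi\Big)\\
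+\int_{\Gamma^{(i,0)}_\eps}\Psi_0\,\phi+\sum_j\int_{\Gamma^{(i,j)}_\eps}\Psi^{(i,j)}\phi=0\qquad\forall\phi\in\mathcal H^{(i)}_\eps,
\end{multline}
\begin{equation}\label{weak-w}
\langle\partial_tw_\eps,\phi\rangle+\mathfrak a_\eps(w_\eps,\phi)=-\eps\sum_i\int_{\Gamma^{(i,0)}_\eps}\Phi_0\,\phi-\eps^2\sum_{i,j}\int_{\Gamma^{(i,j)}_\eps}\Phi^{(i,j)}\phi\qquad\forall\phi\in\mathcal H^f_\eps .
\end{equation}
The wall terms are evaluated at $(u^{(i)}_\eps,w_\eps,x/\eps,t)$ on the node and at $(u^{(i)}_\eps,w_\eps,s,t)$ on the branches. Galerkin's method gives a unique weak solution, because the nonlinearities are Lipschitz.

\begin{remark}
All our hypotheses are among those of \cite[Section~2]{MR}, where $a_j,b_j$ are called $v^{(j)}_1,v^{(j)}_2$. There $V=\nabla p$ in $\Xi^{(0)}$, and \eqref{divfree} is the weak form of the Neumann problem for $p$. That paper also asks $V_\eps$ to be smooth across the openings. We require only the normal component to be continuous. This is the appropriate condition for a potential flow, since a harmonic function with constant gradient along a segment is affine.
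\end{remark}

\section{Terms of the asymptotics}\label{S3}

\subsection{Analysis in the fracture}
The limit on the graph solves
\begin{equation}\label{graph}
\partial_tw^{(j)}_0+\partial_s(a_jw^{(j)}_0)=0,\qquad w^{(j)}_0|_{t=0}=0,\qquad w^{(1)}_0(\ell_1,t)=q_1(t),
\end{equation}
and has a common value $\omega(t):=w_0^{(j)}(0,t)$ at the vertex. Extend $q_1$ by zero to $t<0$. Then
\[
w^{(1)}_0=\frac{a_1(\ell_1)}{a_1(s)}\,q_1\Big(t-\int_s^{\ell_1}\frac{ds'}{|a_1|}\Big),\qquad
w^{(j)}_0=\frac{\vv_j}{a_j(s)}\,\omega\Big(t-\int_0^s\frac{ds'}{a_j}\Big)\quad(j=2,3),
\]
so $w^{(j)}_0\in C^4$. The transversal corrector $z^{(j)}_1(s,\eta,t)$ has zero mean over $|\eta|<h_j$ and satisfies
\begin{equation}\label{z1}
\partial_\eta z^{(j)}_1=b_jw^{(j)}_0 .
\end{equation}
It is $C^4$ and vanishes near $s=0$ and $s=\ell_j$. For $j=2,3$ the outflow layer is
\[
\Pi^{(j)}_0(\tau,t)=\big(q_j(t)-w^{(j)}_0(\ell_j,t)\big)e^{-\alpha_j\tau},\qquad\tau=\frac{\ell_j-s}{\eps},\quad\alpha_j=a_j(\ell_j).
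\]
For $j=1$ all outflow layers are zero.

We now introduce the weight. Let $\kappa=\vv_2/2$ and $Q=\Xi^{(2)}\cap\{\sigma<\ell_0+1\}$, and set
\[
\rho=1+\kappa(\ell_0+1-\sigma)_+\ \text{ in }\Xi^{(2)},\qquad\rho=1+\kappa\ \text{ elsewhere in }\Xi,\qquad\rho_\eps(x)=\rho(x/\eps).
\]
Thus $1\le\rho_\eps\le1+\kappa$. On $\eps Q$ we have $\nabla\rho_\eps=-\kappa\mathbf e_2/\eps$ and $V_\eps=2\kappa\mathbf e_2$, and elsewhere $\nabla\rho_\eps=0$. The product rule and Young's inequality give the pointwise estimate
\begin{equation}\label{pointwise}
\begin{aligned}
(\eps\nabla\phi-\phi V_\eps)\cdot\nabla(\rho_\eps\phi)+\tfrac12V_\eps\cdot\nabla(\rho_\eps\phi^2)
&=\eps\rho_\eps|\nabla\phi|^2+\Big(\frac{\kappa^2}{\eps}\phi^2-\kappa\phi\,\partial_s\phi\Big)\mathbf 1_{\eps Q}\\
&\ge\frac\eps2|\nabla\phi|^2+\frac{\kappa^2}{2\eps}\phi^2\,\mathbf 1_{\eps Q}.
\end{aligned}
\end{equation}
The same holds in $\Xi$ with $1,V,\rho$ in place of $\eps,V_\eps,\rho_\eps$. This suggests the norm
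\[
\nn{\phi}^2:=\|\phi\|^2_{\Rr}+\eps\|\nabla\phi\|^2_{\Rr}+\eps^{-1}\|\phi\|^2_{\eps Q},
\]
for which $\nn{\rho_\eps\phi}\lesssim\nn{\phi}$.

\begin{lemma}\label{L-weight}
There are $c,C>0$, independent of $\eps$, such that for all $\phi\in\mathcal H^f_\eps$
\begin{gather}
\eps^{-1}\|\phi\|^2_{\Rr^{(0)}}+\|\phi\|^2_{\partial\Rr^{(0)}}+\eps\|\phi\|^2_{\Gamma^{(i,j)}_\eps}\le C\nn{\phi}^2,\label{traces}\\
\mathfrak a_\eps(\phi,\rho_\eps\phi)\ge c\nn{\phi}^2-C\|\phi\|^2_{\Rr}.\label{coercive}
\end{gather}
\end{lemma}

\begin{proof}
On the fixed domain $O=\Xi^{(0)}\cup\Upsilon^{(2)}\cup Q$, the Poincar\'e and trace inequalities give
\begin{equation}\label{Poincare}
\|v\|_{\Xi^{(0)}}+\|v\|_{\partial\Xi^{(0)}}\lesssim\|\nabla v\|_O+\|v\|_Q .
\end{equation}
Rescaling bounds the first two terms in \eqref{traces}. The one-dimensional trace inequality across a branch bounds the third by $C(\|\phi\|^2_{\Rr}+\eps^2\|\nabla\phi\|^2_{\Rr})$.

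Let $\psi=\rho_\eps\phi^2$. Use \eqref{divfree} in the node and integrate by parts in $s$ in the branches. The terms on the openings cancel, and
\[
\Big|\int_{\Rr}V_\eps\cdot\nabla\psi\Big|=\Big|\sum_j\int_{\Rr^{(j)}}\big(-a_j'\psi+2\eps b_j\rho_\eps\phi\,\partial_y\phi\big)\Big|
\le C\|\phi\|^2_{\Rr}+\frac\eps2\|\nabla\phi\|^2_{\Rr}.
\]
Integrating \eqref{pointwise} now gives \eqref{coercive}.
\end{proof}

\subsection{The bulk limit and its regularity}
Fix $i$. The limit $u_0=u^{(i)}_0\in L^2(0,T;\mathcal H^{(i)})$ vanishes at $t=0$ and satisfies
\begin{equation}\label{bulk}
\langle\partial_tu_0,\psi\rangle+\int_G\Big(D\nabla u_0\cdot\nabla\psi+\big(F(u_0,x,t)-f\big)\psi\Big)
+\sum_j\int_{\mathcal I_j}\Psi^{(i,j)}(u_0,w^{(j)}_0,s,t)\,\psi=0
\end{equation}
for all $\psi\in\mathcal H^{(i)}$. Again Galerkin's method gives a unique solution.

Let $\chi_0$ be a radial cut-off function equal to $1$ near the origin. We take its support in a disc of radius less than $\delta_0$ that avoids $\partial\Omega$ and the supports of $F$ and $f$.

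We use two standard facts.
\begin{itemize}
\item On a bounded convex domain, the weak solution of $-\Delta v+v=g$, $\partial_\nu v=0$ satisfies $\|v\|_{H^2}\le C\|g\|_{L^2}$ \cite[Theorem~3.2.1.3]{Gr}.
\item An $H^1$ solution of $\Delta v=g\in L^2$ is $H^2$, with the corresponding local estimate, near interior points and near any $C^2$ piece of the boundary that carries either zero Dirichlet data or Neumann data in $H^{1/2}$ \cite[Chapter~2]{Gr}.
\end{itemize}

\begin{proposition}\label{P-reg}
$\|\partial_tu_0\|_{L^\infty(G\times(0,T))}+\sup_t\|u_0(\cdot,t)\|_{H^2(G)}<\infty$.
\end{proposition}

\begin{proof}
Extend $u_0$ and the data by zero to $t<0$. By \textbf{A1}, the functions $F(u,x,t)-f(x,t)$ and $\Psi^{(i,j)}(u,w_0^{(j)}(s,t),s,t)$ are Lipschitz in $t$ with a constant $K$ independent of $u$, $x$ and $s$. For $\vartheta>0$ put
\[
v=u_0(\cdot,t)-u_0(\cdot,t-\vartheta),\qquad
\beta=K\vartheta\Big(t+\frac{\max_{x'\in\overline G}\mathbf c\cdot x'-\mathbf c\cdot x}{D\min_jh_j}\Big)\ge0 .
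\]
Then $\partial_t\beta-D\Delta\beta=K\vartheta$. By \eqref{apex}, the outward flux $-D\nabla\beta\cdot\mathbf n_j$ is at least $K\vartheta$ on the edges.

Test the equation for $v-\beta$ with $\psi=(v-\beta)_+\in\mathcal H^{(i)}$. Where $\psi>0$ we have $v>0$, so by \textbf{A3} the increments of $F-f$ and $\Psi^{(i,j)}$ between the times $t-\vartheta$ and $t$ are at least $-K\vartheta$. Hence $\frac{d}{dt}\|\psi\|_G^2\le0$, and $v\le\beta$. In the same way $-v\le\beta$. Thus $\partial_tu_0$ is bounded.

For a.e.\ $t$, \eqref{bulk} is now a Poisson equation with bounded right-hand side and bounded flux. Taking $\psi=u_0$ bounds $u_0$ in $H^1(G)$, and so the flux is bounded in $H^{1/2}$. The local estimate applies away from the three corners of $G$. At $\ell_j\mathbf e_j$ the flux vanishes and the edge meets a straight part of $\partial\Omega$ at a right angle. Even reflection in the edge reduces this corner to a flat Dirichlet boundary. At the origin, $\chi_0u_0$ solves a homogeneous Neumann problem in a convex circular sector with right-hand side bounded in $L^2$. This gives the $H^2$ bound for a.e.\ $t$, and then for every $t$ by continuity in time.
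\end{proof}

In particular $u_0$ is continuous on $\overline G\times[0,T]$ and Lipschitz in $t$, and its traces are bounded in $H^1(\mathcal I_j)$.

\subsection{Higher-order terms}\label{higher}
We recall the other coefficients of \cite{MR}. Write $\Phi_0^{(i)}(\xi,t)=\Phi_0(u^{(i)}_0(0,t),\omega(t),\xi,t)$, and define $\Psi^{(i)}_0$ likewise.

\subsubsection*{Branches}
Let $\varphi_j(s,\eta,t)$ be affine in $\eta$, with values at $\eta=\pm h_j$ equal, up to fixed signs, to the two wall terms $\Phi^{(i,j)}(u^{(i)}_0,w^{(j)}_0,s,t)$. The signs play no role here. Omitting $j$, we define $w_1$ and $z_2$ by
\begin{gather}
\partial_tw_1+\partial_s(aw_1)=\partial_s^2w_0+\partial_\eta\varphi,\qquad w_1|_{t=0}=0,\label{w1}\\
\partial_\eta z_2=b(w_1+z_1)+\varphi+\int_{-h}^\eta\big(\partial_tz_1+\partial_s(az_1)\big)\,d\eta',\qquad\int_{-h}^hz_2\,d\eta=0.\label{z2}
\end{gather}
The inflow data are $w^{(1)}_1(\ell_1,t)=0$ and, for $j=2,3$,
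\begin{equation}\label{inflow}
4h_j\vv_jw^{(j)}_1(0,t)=|\Xi^{(0)}|\,\omega(t)-\sum_i\int_{\Gamma^{(i,0)}}\Phi_0^{(i)}\,dl-2h_1\vv_1w^{(1)}_1(0,t).
\end{equation}
For $j=2,3$ the layers $\Pi_1,\Pi_2$ are the decaying solutions on $\tau>0$ of
\[
\partial_\tau^2\Pi_k+\alpha_j\partial_\tau\Pi_k=\partial_t\Pi_{k-1},\qquad\Pi_1(0,t)=-w_1(\ell_j,t),\qquad\Pi_2(0,t)=0 .
\]
The layer $\Pi_2$ involves $\partial_tw_1(\ell_j,t)$. Statements about it refer to every $t$ at which this derivative exists. This is almost every $t$, and every $t$ when $w_1\in C^1$.

\subsubsection*{Node}
Put $p_j(t)=\partial_sw^{(j)}_0(0,t)$, so that $\vv_jp_j=-\omega'$ by \eqref{graph}. The node layer $N_1$ solves
\[
-\Delta N_1+V\cdot\nabla N_1=-\omega'(t)\ \text{ in }\Xi,\qquad-\partial_\nu N_1=\Phi^{(i)}_0\ \text{ on }\Gamma^{(i,0)},
\]
where $\nu$ points out of $\Xi$, with zero flux on the sides of the strips. At infinity, $N_1-p_j\sigma-k_j\in H^1(\Xi^{(j)})$ for some constants $k_j(t)$, of which $k_1=w^{(1)}_1(0,t)$ is prescribed. We write
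\begin{equation}\label{N-split}
N_1=m+\Theta+M,\qquad m=k_1+\ell_0p_1,\qquad
\Theta=\begin{cases}0&\text{in }\Xi^{(0)},\\ p_j(\sigma-\ell_0)&\text{in }\Xi^{(j)}.\end{cases}
\end{equation}

\subsubsection*{Bulk and corners}
Fix $i$ and let $C_1(t)=(\theta_iD)^{-1}\int_{\Gamma^{(i,0)}}\Psi^{(i)}_0\,dl$. The bulk corrector has the form $u_1=C_1\chi_0\log|x|+\tilde u$ with $\tilde u\in\mathcal H^{(i)}$, and
\[
-D\Delta u_1+(\partial_uF)u_1=0\ \text{ in }G,\qquad
D\partial_{\mathbf n_j}u_1=(\partial_u\Psi^{(i,j)})u_1+(\partial_w\Psi^{(i,j)})(w^{(j)}_1+z^{(j)}_1)\ \text{ on }\mathcal I_j\setminus\{0\}.
\]
The derivatives of the data are evaluated at $u_0,w^{(j)}_0$, and $z_1^{(j)}$ is taken on the side facing $G$.

The corner layer $\mathcal K$ is harmonic in $\mathfrak K$. It satisfies $D\partial_\nu\mathcal K=\Psi^{(i)}_0$ on $\Gamma^{(i,0)}$, has zero flux on the rest of $\partial\mathfrak K$, and
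\[
\mathcal K=C_1\log|\eps\xi|+\tilde u(0,t)+o(1)\qquad\text{as }|\xi|\to\infty .
\]
(In \cite{MR} it is written in a translated variable.) Let $\chi_b$ be a smooth cut-off function of $|x|/\sqrt\eps$, equal to $0$ for $|x|\le2\sqrt\eps$ and to $1$ for $|x|\ge4\sqrt\eps$. Set
\[
\mathcal C^{(i)}_\eps:=\chi_bu_1+(1-\chi_b)\mathcal K(x/\eps,t).
\]

\begin{proposition}\label{P-higher}
The problems above are uniquely solvable, and the following bounds hold uniformly in $t$.
\begin{enumerate}
\item[(a)] The functions $w_1,\partial_sw_1,z_2,\partial_\eta z_2$ are bounded, $\partial_sz_2$ is bounded in $L^2(ds\,d\eta)$, and $|\Pi_k|+|\partial_\tau\Pi_k|\lesssim e^{-\alpha_j\tau/2}$.
\item[(b)] $|m|+\|\nabla M\|_\Xi\lesssim1$, and $\|M\|_{\Xi_L}\lesssim L$ for $L\ge\ell_0+1$. Here $\Xi_L$ is $\Xi$ with its strips cut at $\sigma=L$.
\item[(c)] $\|\mathcal C^{(i)}_\eps\|_{H^1(\Omega^{(i)}_\eps)}\lesssim\sqrt{|\log\eps|}$.
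\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Proposition~\ref{P-reg}, the right-hand side of \eqref{w1} is continuous, Lipschitz in $t$ and zero at $t=0$. Along a characteristic, $aw_1$ is its inflow value plus the integral in $s$ of this right-hand side, all data being extended by zero to $t<0$. So $w^{(1)}_1$ is Lipschitz in $t$. Then the data \eqref{inflow} are Lipschitz and vanish at $t=0$, so $w_1^{(2)}$ and $w_1^{(3)}$ are Lipschitz in $t$ as well. Equation \eqref{w1} bounds $\partial_sw_1$.

The bounds on $z_2$ follow from \eqref{z2} and the $H^1(\mathcal I_j)$ bound on $u_0$. Each $\Pi_k$ is $e^{-\alpha_j\tau}$ times a polynomial in $\tau$ with bounded coefficients.

(b) The function $M$ satisfies $M-m_j\in H^1(\Xi^{(j)})$ with constants $m_j$ and $m_1=0$. For $\phi\in H^1(\Xi)$ of bounded support,
\[
\int_\Xi(\nabla M-MV)\cdot\nabla\phi=\mathfrak f(\phi):=-\omega'\int_{\Xi^{(0)}}\phi+\sum_jp_j\int_{\Upsilon^{(j)}}\phi-\sum_i\int_{\Gamma^{(i,0)}}\Phi^{(i)}_0\phi .
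\]
Green's formula in $\Xi_L$ with the multiplier $\rho M$, together with \eqref{pointwise}, gives
\begin{equation}\label{M-energy}
\tfrac12\|\nabla M\|^2_{\Xi_L}+\tfrac{\kappa^2}2\|M\|^2_Q\le\mathfrak f(\rho M)+\sum_j\int_{\Xi^{(j)}\cap\{\sigma=L\}}\rho\Big(M\partial_\sigma M-\frac{\vv_j}2M^2\Big).
\end{equation}
Along a suitable sequence $L\to\infty$, the last sum tends to $-\sum_j\rho|_{\Xi^{(j)}\setminus Q}\,h_j\vv_jm_j^2\le0$. By \eqref{Poincare}, $|\mathfrak f(\rho M)|\lesssim\|\nabla M\|_\Xi+\|M\|_Q$. This proves uniqueness and the bound $\|\nabla M\|_\Xi+\|M\|_Q\lesssim1$. Integration along a strip gives $\int M(\sigma,\eta)^2d\eta\lesssim1+\sigma$, so $\|M\|_{\Xi_L}\lesssim L$.

For existence, pose the problem in $\Xi_L$ with $M=0$ at the end of the first strip and $\partial_\sigma M=0$ at the other two ends. The last sum in \eqref{M-energy} is again nonpositive. Hence the Fredholm alternative gives a solution, with the same bound for all $L$. Its cross-sectional mean is constant in the second and third strips and is a multiple of $e^{\vv_1\sigma}-e^{\vv_1L}$ in the first. The deviation from the mean is bounded in $L^2$ by the gradient. A weak limit as $L\to\infty$ therefore has the required behaviour.

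(c) By \textbf{A2} and \textbf{A3}, $\tilde u$ solves a coercive Robin problem with bounded boundary data and the bounded source $DC_1\Delta(\chi_0\log|x|)$, computed for $x\ne0$. The Lax--Milgram lemma gives $\|\tilde u\|_{H^1(G)}\lesssim1$. As in Proposition~\ref{P-reg}, $\chi_0\tilde u$ is bounded in $H^2(G)$. So $\tilde u$ is continuous and bounded near the origin.

Let $\Lambda(\xi)$ be smooth and equal to $\log|\xi-\mathbf c|$ outside $B_R$. Write $\mathcal K=C_1(\Lambda+\log\eps)+\tilde u(0,t)+\tilde K$. Then $\tilde K$ solves a Neumann problem with bounded data supported in $\overline{B_R}$, and these data are compatible by the choice of $C_1$. The Lax--Milgram lemma modulo constants gives a solution with $\|\nabla\tilde K\|_{\mathfrak K}\lesssim1$.

By separation of variables, this solution has the same mean on all large arcs centred at $\mathbf c$ and tends to that mean at infinity. We normalize the mean to zero. Separation of variables also shows that any solution tending to zero has finite energy, which gives uniqueness. Poincar\'e's inequality on the arcs and on the bounded part of $\mathfrak K$ yields $\big\|\tilde K/|\xi|\big\|_{\mathfrak K}\lesssim1$; recall that $0\notin\overline{\mathfrak K}$.

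The function $K^\sharp=\tilde K+C_1(\Lambda-\log|\xi|)$ satisfies the same two bounds as $\tilde K$, and both bounds are invariant under dilation. We have
\[
\mathcal C^{(i)}_\eps=C_1\chi_0\log|x|+\big(\chi_b\tilde u+(1-\chi_b)\tilde u(0,t)\big)+(1-\chi_b)K^\sharp(x/\eps,t).
\]
Since $|x|\gtrsim\eps$ in $G_\eps$, the first term has $H^1(G_\eps)$ norm $\mathcal O(\sqrt{|\log\eps|})$. The other two have norm $\mathcal O(1)$, because $\|\nabla\chi_b\|_{\mathbb R^2}\lesssim1$ and $|\nabla\chi_b|\lesssim1/|x|$.
\end{proof}

\begin{remark}\label{R-match}
In \cite{MR}, $N_1$ is also required to have $k_j=w^{(j)}_1(0,t)$ for $j=2,3$. By uniqueness, any such function is the $N_1$ above. We neither use nor verify these two extra conditions. Likewise, the only properties of the data \eqref{inflow} that we use are that they are Lipschitz and vanish at $t=0$.
\end{remark}

\section{Construction and justification of the approximation}\label{S4}

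\subsection{Approximations}\label{approx}
Fix $\gamma\in(\frac23,1)$ and a small $\delta>0$. Let $\chi_\delta$ be a smooth function of $s$, equal to $0$ for $s\le\ell_j-2\delta$ and to $1$ for $s\ge\ell_j-\delta$. Let $\chi$ be a smooth function of $s/\eps^\gamma$ in each branch, equal to $0$ for $s\le2\ell_0\eps^\gamma$ and to $1$ for $s\ge3\ell_0\eps^\gamma$, and put $\chi=0$ in the node. The approximations of \cite{MR} are
\begin{equation}\label{full}
\mathfrak U^{(i)}_\eps=u^{(i)}_0+\eps\,\mathcal C^{(i)}_\eps,\qquad\mathfrak A_\eps=\chi\,\mathfrak W_\eps+(1-\chi)\,\mathfrak N_\eps,
\end{equation}
where
\[
\mathfrak W_\eps=w_0+\eps(w_1+z_1)+\eps^2z_2+\chi_\delta\sum_{k=0}^2\eps^k\Pi_k,\qquad\mathfrak N_\eps=\omega+\eps N_1(x/\eps,t).
\]
We substitute into the equations only two simpler functions, $W$ and $U$.

\subsubsection*{The function $W$}
Put $W=\omega(t)$ in the node. In the $j$th branch put
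\begin{equation}\label{W}
W=w_0+\eps(z_1+r_\eps)+\chi_\delta\Pi_0,\qquad
r_\eps=\frac{\omega(t)-w_0(\eps\ell_0,t)}{\eps}\cdot\frac{\ell_j-s}{\ell_j-\eps\ell_0}.
\end{equation}
The function $r_\eps$ is affine in $s$, and $r_\eps,\partial_tr_\eps,\partial_sr_\eps$ are $\mathcal O(1)$. It makes $W$ continuous across the openings. Moreover $W=q_j$ at $s=\ell_j$, and $W=0$ at $t=0$.

\subsubsection*{The function $U$}
Fix $i$. For each of the two edges choose a smooth $\chi_j$ that equals $1$ on the segment $\overline{\mathcal I_j}\cap\operatorname{supp}(1-\chi_0)$ and is supported in a thin neighbourhood of this segment. Define
\[
X=\chi_0\mathbf c+(1-\chi_0)\sum_j\chi_jh_j\mathbf n_j,\qquad\mathcal S(x)=x+\eps X(x).
\]
For small $\eps$, $\mathcal S$ is a diffeomorphism of $\mathbb R^2$ with $D\mathcal S=I+\mathcal O(\eps)$ and bounded second derivatives. It is the identity near the supports of $F$ and $f$. On $\mathcal I_j\cap\{s\ge\delta_0\}$ it is the translation by $\eps h_j\mathbf n_j$.

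By \eqref{apex}, $X\cdot\mathbf n_j=h_j$ on all of $\mathcal I_j$. So $\mathcal S$ maps $\mathcal I_j$ onto the segment from $\eps\mathbf c$ to $\ell_j\mathbf e_j+\eps h_j\mathbf n_j$. On $\partial\Omega$ the field $X$ vanishes except on the straight pieces, to which it is parallel. Hence $\mathcal S$ maps $\partial G\cap\partial\Omega$ onto $\partial G_\eps\cap\partial\Omega$, and
\begin{equation}\label{same}
\mathcal S(G)\setminus\overline{B_{R\eps}}=G_\eps\setminus\overline{B_{R\eps}} .
\end{equation}

The Lipschitz domain $G$ has a linear extension operator to $\mathbb R^2$ that is bounded in $L^2$, $H^1$ and $H^2$ \cite[Chapter~VI, Theorem~5]{St}. Extend $u_0$ by this operator and put $U=u_0\circ\mathcal S^{-1}$. Then $U(\cdot,t)\in\mathcal H^{(i)}_\eps$ and $U|_{t=0}=0$. Proposition~\ref{P-reg} gives
\begin{equation}\label{U-bounds}
\|U\|_{H^2(\mathbb R^2)}+\|\partial_tU\|_{\mathbb R^2}\lesssim1,\qquad\|U-u_0\|_{H^1(\mathbb R^2)}\lesssim\eps .
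\end{equation}
For the second bound, note that $v\circ\mathcal S-v=\int_0^\eps X\cdot(\nabla v)(x+\eps'X)\,d\eps'$. Therefore $\|v\circ\mathcal S-v\|_{\mathbb R^2}\lesssim\eps\|\nabla v\|_{\mathbb R^2}$. Apply this to $U$ and $\nabla U$, and use the chain rule.

\subsection{Residual in the bulk}
Put $\lambda_\eps=\eps\sqrt{|\log\eps|}$. For every fixed $K$,
\begin{equation}\label{log}
\|v\|_{B_{K\eps}}\lesssim\lambda_\eps\|v\|_{H^1(\mathbb R^2)} .
\end{equation}
Indeed, the Cauchy--Schwarz inequality along rays gives, for $r<1$,
\[
\int_{|\mathbf e|=1}v(r\mathbf e)^2\,d\mathbf e\le2\int_{|\mathbf e|=1}v(\mathbf e)^2\,d\mathbf e+2|\log r|\,\|\nabla v\|^2_{\mathbb R^2},
\]
and we integrate with respect to $r\,dr$. By extension, \eqref{log} also holds for $v\in H^1(G)$, with $G\cap B_{K\eps}$ on the left.

Let $\Sigma_\eps$ be the part of the two lateral walls of $G_\eps$ where $\delta_0\le s\le\ell_j-\delta_0$. For $\phi\in\mathcal H^{(i)}_\eps$ define
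\[
\mathcal E(\phi):=\int_{G_\eps}\Big(\partial_tU\phi+D\nabla U\cdot\nabla\phi+\big(F(U,x,t)-f\big)\phi\Big)+\sum_j\int_{\Gamma^{(i,j)}_\eps}\Psi^{(i,j)}(U,w^{(j)}_0,s,t)\phi .
\]

\begin{proposition}\label{P-bulk}
For a.e.\ $t$ and all $\phi\in\mathcal H^{(i)}_\eps$,
\[
|\mathcal E(\phi)|+\|\phi\|_{L^1(\Gamma^{(i,0)}_\eps)}\lesssim\lambda_\eps\|\nabla\phi\|_{G_\eps},\qquad\|\phi\|_{\Sigma_\eps}\lesssim\|\nabla\phi\|_{G_\eps}.
\]
\end{proposition}

\begin{proof}
Normalize $\|\nabla\phi\|_{G_\eps}=1$. Let $\bar\phi$ be the mean of $\phi$ over $A_\eps=G_\eps\cap B_{2R\eps}$. This set is the dilate of the fixed domain $\mathfrak K\cap B_{2R}$, so
\begin{equation}\label{mean}
\|\phi-\bar\phi\|_{A_\eps}+\|\phi-\bar\phi\|_{L^1(\Gamma^{(i,0)}_\eps)}\lesssim\eps .
\end{equation}
Take a smooth $\zeta$ equal to $0$ near $\overline{B_R}$ and to $1$ outside $B_{2R}$. Put
\[
\tilde\phi=\bar\phi+\zeta(x/\eps)(\phi-\bar\phi),\qquad\psi=\tilde\phi\circ\mathcal S .
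\]
By \eqref{same} and \eqref{mean}, $\tilde\phi$ is defined on $\mathcal S(G)$ and its gradient is bounded in $L^2$. So $\psi\in\mathcal H^{(i)}$, and Friedrichs' inequality gives $\|\psi\|_{H^1(G)}\lesssim1$. The trace inequality in $G$ now bounds $\|\phi\|_{\Sigma_\eps}$. Since $\psi=\bar\phi$ on $G\cap B_\eps$, \eqref{log} gives $\eps|\bar\phi|\lesssim\lambda_\eps$. Together with \eqref{mean} this yields
\begin{equation}\label{near}
\|\phi\|_{A_\eps}+\|\tilde\phi\|_{\mathcal S(G)\cap B_{2R\eps}}+\|\phi\|_{L^1(\Gamma^{(i,0)}_\eps)}\lesssim\lambda_\eps .
\end{equation}

Test \eqref{bulk} with $\psi$ and change variables by $\mathcal S$. The terms containing $F$, $f$ and $\Psi^{(i,j)}$ become exactly those of $\mathcal E(\phi)$. In the other two terms the Jacobian factors contribute $\mathcal O(\eps)$. Hence
\[
\mathcal E(\phi)=\int_{G_\eps}\big(\partial_tU\phi+D\nabla U\cdot\nabla\phi\big)-\int_{\mathcal S(G)}\big(\partial_tU\tilde\phi+D\nabla U\cdot\nabla\tilde\phi\big)+\mathcal O(\eps).
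\]
Outside $B_{2R\eps}$ the two integrals cancel. Inside this disc, the terms with $\partial_tU$ are $\mathcal O(\lambda_\eps)$ by \eqref{U-bounds} and \eqref{near}. The gradient terms are at most $C\|\nabla U\|_{B_{2R\eps}}$, which is $\mathcal O(\lambda_\eps)$ by \eqref{log} applied to $\nabla U\in H^1(\mathbb R^2)$.
\end{proof}

\subsection{Residual in the fracture}

\begin{proposition}\label{P-frac}
The difference $Y=W-w_\eps$ satisfies, for a.e.\ $t$ and all $\phi\in\mathcal H^f_\eps$,
\[
|\langle\partial_tY,\phi\rangle+\mathfrak a_\eps(Y,\phi)|\lesssim\eps^{3/2}\nn{\phi}.
\]
\end{proposition}

\begin{proof}
By \eqref{traces} and the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\|\phi\|_{L^1(\Rr^{(0)})}+\eps\|\phi\|_{L^1(\partial\Rr^{(0)})}+\eps\|\phi\|_{L^1(\Rr)}
+\eps^2\|\nabla\phi\|_{L^1(\Rr)}+\eps^2\|\phi\|_{L^1(\Gamma^{(i,j)}_\eps)}\lesssim\eps^{3/2}\nn{\phi}.
\end{equation}
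As $\Phi_0$ and $\Phi^{(i,j)}$ are bounded, this estimates the right-hand side of \eqref{weak-w}. It remains to estimate $\int_{\Rr}\partial_tW\phi+\mathfrak a_\eps(W,\phi)$.

By \eqref{divfree}, the node contributes
\begin{equation}\label{node-term}
\omega'\int_{\Rr^{(0)}}\phi-\omega\sum_j\vv_j\int_{\eps\Upsilon^{(j)}}\phi .
\end{equation}

In the $j$th branch write $W=W_0+P$, where $W_0=w_0+\eps(z_1+r_\eps)$ and $P=\chi_\delta\Pi_0$. The flux $W_0V_\eps-\eps\nabla W_0$ has components $J_s=aW_0-\eps\partial_sW_0$ and $J_y=\eps bW_0-\eps\partial_yW_0$. From \eqref{graph} and \eqref{z1},
\[
\partial_tW_0+\partial_sJ_s=\mathcal O(\eps),\qquad J_y=\eps^2b(z_1+r_\eps),\qquad J_s|_{s=\eps\ell_0}=\vv_j\omega+\mathcal O(\eps).
\]
After integration by parts in $s$, the contribution of $W_0$ is
\[
\int_{\Rr^{(j)}}(\partial_tW_0+\partial_sJ_s)\phi-\int_{\Rr^{(j)}}J_y\partial_y\phi+\int_{\eps\Upsilon^{(j)}}J_s\phi .
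\]
The terms $\vv_j\omega$ cancel the sum in \eqref{node-term}, and all other terms are covered by \eqref{L1}.

Finally, $aP-\eps\partial_sP=(a-\alpha_j)P-\eps\chi_\delta'\Pi_0$. Therefore
\[
(\ell_j-s)|\partial_tP|+|PV_\eps-\eps\nabla P|\lesssim(\eps+\ell_j-s)\,e^{-\alpha_j(\ell_j-s)/\eps},
\]
and the right-hand side has norm $\mathcal O(\eps^2)$ in $L^2(\Rr^{(j)})$. By Hardy's inequality, $\|\phi/(\ell_j-s)\|_{\Rr^{(j)}}\le2\|\nabla\phi\|_{\Rr^{(j)}}$. So the contribution of $P$ is at most $C\eps^2\|\nabla\phi\|_{\Rr}\le C\eps^{3/2}\nn{\phi}$.
\end{proof}

\subsection{Justification}

\begin{theorem}\label{main}
Under the assumptions of Section~\ref{S2} there are $C,\eps_0>0$ such that, for $0<\eps<\eps_0$ and $i\in\{1,2,3\}$,
\begin{gather}
|\Rr|^{-1/2}\sup_{t\in[0,T]}\|\mathfrak A_\eps-w_\eps\|_{\Rr}\le C\eps,\label{m1}\\
|\Rr|^{-1/2}\|\nabla(\mathfrak A_\eps-w_\eps)\|_{\Rr\times(0,T)}\le C\eps^{1/2},\label{m2}\\
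\sup_{t\in[0,T]}\|\mathfrak U^{(i)}_\eps-u^{(i)}_\eps\|_{\Omega^{(i)}_\eps}+\|\nabla(\mathfrak U^{(i)}_\eps-u^{(i)}_\eps)\|_{\Omega^{(i)}_\eps\times(0,T)}\le C\eps\sqrt{|\log\eps|}.\label{m3}
\end{gather}
In particular, \eqref{MR-est} holds for all $\mu_i\in(1,\pi/\theta_i)$. The same estimates hold with $W$ and $u^{(i)}_0$ in place of $\mathfrak A_\eps$ and $\mathfrak U^{(i)}_\eps$.
\end{theorem}

\begin{proof}
\textbf{1.} \emph{The fracture.}
We have $Y(\cdot,t)\in\mathcal H^f_\eps$ and $Y|_{t=0}=0$. Take $\phi=\rho_\eps Y$ in Proposition~\ref{P-frac}. By \eqref{coercive} and Young's inequality,
\[
\frac{d}{dt}\int_{\Rr}\rho_\eps Y^2+c\nn{Y}^2\le C\|Y\|^2_{\Rr}+C\eps^3 .
\]
Gronwall's lemma gives
\begin{equation}\label{Y}
\sup_t\|Y\|^2_{\Rr}+\int_0^T\nn{Y}^2\,dt\lesssim\eps^3 .
\end{equation}
Since $|\Rr|$ is of exact order $\eps$, this proves \eqref{m1} and \eqref{m2} for $W$.

\textbf{2.} \emph{The bulk.}
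Fix $i$ and let $Z=U-u_\eps$. Subtract \eqref{weak-u} from $\mathcal E(\phi)$ and take $\phi=Z$. By \textbf{A3}, the expressions
\[
\big(F(U,x,t)-F(u_\eps,x,t)\big)Z,\qquad\big(\Psi^{(i,j)}(U,w_0,s,t)-\Psi^{(i,j)}(u_\eps,w_0,s,t)\big)Z
\]
are nonnegative. Also $\Psi_0$ is bounded and $\Psi^{(i,j)}$ is Lipschitz in $w$. Hence, by Proposition~\ref{P-bulk},
\begin{align*}
\frac12\frac{d}{dt}\|Z\|^2_{G_\eps}+D\|\nabla Z\|^2_{G_\eps}
&\le|\mathcal E(Z)|+C\|Z\|_{L^1(\Gamma^{(i,0)}_\eps)}+C\|w_0-w_\eps\|_{\Sigma_\eps}\|Z\|_{\Sigma_\eps}\\
&\lesssim\big(\lambda_\eps+\|w_0-w_\eps\|_{\Sigma_\eps}\big)\|\nabla Z\|_{G_\eps}.
\end{align*}
On $\Sigma_\eps$ we have $W-w_0=\mathcal O(\eps)$. So \eqref{traces} gives $\|w_0-w_\eps\|^2_{\Sigma_\eps}\lesssim\eps^2+\eps^{-1}\nn{Y}^2$, and by \eqref{Y} the time integral of this quantity is $\mathcal O(\eps^2)$. Young's inequality and integration in time yield
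\[
\sup_t\|Z\|^2_{G_\eps}+\|\nabla Z\|^2_{G_\eps\times(0,T)}\lesssim\lambda_\eps^2 .
\]
With \eqref{U-bounds} this proves \eqref{m3} for $u^{(i)}_0$.

\textbf{3.} \emph{The higher-order terms.}
By Proposition~\ref{P-higher}(c), $\|\mathfrak U^{(i)}_\eps-u^{(i)}_0\|_{H^1(G_\eps)}\lesssim\lambda_\eps$, and \eqref{m3} follows. For \eqref{m1} and \eqref{m2} it suffices to show that
\begin{equation}\label{A-W}
\|\mathfrak A_\eps-W\|_{\Rr}\lesssim\eps^{3/2},\qquad\|\nabla(\mathfrak A_\eps-W)\|_{\Rr}\lesssim\eps .
\end{equation}
In a branch,
\[
\mathfrak W_\eps-W=\eps(w_1-r_\eps)+\eps^2z_2+\chi_\delta(\eps\Pi_1+\eps^2\Pi_2).
\]
By Proposition~\ref{P-higher}(a), this is pointwise $\mathcal O(\eps)$ and its gradient has $L^2$ norm $\mathcal O(\eps)$. The largest part of the gradient is $\partial_\tau\Pi_1$, which decays exponentially away from a region of area $\mathcal O(\eps^2)$.

Let $S_\eps$ consist of the node and the parts $s\le3\ell_0\eps^\gamma$ of the branches, so that $|S_\eps|\lesssim\eps^{1+\gamma}$. By \eqref{N-split}, on $S_\eps$ we have $\mathfrak N_\eps-W=\eps M(x/\eps,t)+\mathfrak r$. Here $\mathfrak r=\eps m$ in the node, and in the branches
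\[
\mathfrak r=\big(\omega+p_js-w_0(s,t)\big)+\eps(m-\ell_0p_j-r_\eps).
\]
Taylor's formula gives $|\mathfrak r|\lesssim\eps^{2\gamma}+\eps\lesssim\eps$ and $|\nabla\mathfrak r|\lesssim\eps^\gamma$. By Proposition~\ref{P-higher}(b) with $L=3\ell_0\eps^{\gamma-1}$, the function $\eps M(x/\eps,t)$ has $L^2(S_\eps)$ norm $\mathcal O(\eps^{1+\gamma})$, and its gradient has norm $\mathcal O(\eps)$. Since $\frac23<\gamma<1$, we obtain
\[
\|\mathfrak N_\eps-W\|_{S_\eps}+\|\mathfrak W_\eps-W\|_{S_\eps\setminus\Rr^{(0)}}\lesssim\eps^{1+\gamma},\qquad\|\nabla(\mathfrak N_\eps-W)\|_{S_\eps}\lesssim\eps .
\]
Finally, $\mathfrak A_\eps-W=\chi(\mathfrak W_\eps-W)+(1-\chi)(\mathfrak N_\eps-W)$. Both $1-\chi$ and $\nabla\chi$ vanish outside $S_\eps$, and $|\nabla\chi|\lesssim\eps^{-\gamma}$. This gives \eqref{A-W}.
\end{proof}

\section{Conclusion and perspectives}\label{S5}

\textbf{1.} The angles of the graph affect the constants in Theorem~\ref{main}, but not the orders. The hypothesis $\theta_i<\pi$ is used for the existence of the vector $\mathbf c$ in \eqref{apex} and for $H^2$-regularity at the vertex.

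\smallskip
\textbf{2.} The stated accuracy is already reached by $W$ and $u^{(i)}_0$. Thus these estimates do not show that the node and corner layers improve the approximation. That would need bounds of higher order than \eqref{new-est}, and there the matching conditions of Remark~\ref{R-match} should matter. We have not proved that the rates in \eqref{new-est} are optimal.

\smallskip
\textbf{3.} The fracture estimate \eqref{Y} uses nothing about $\Phi_0$ and $\Phi^{(i,j)}$ except boundedness. We expect the weight to be useful for larger networks as well, with one drop placed after each node. At nodes where several incoming concentrations mix, additional layers will be needed, as they are on metric graphs \cite{EP}.

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

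\bibitem{AB} J.~M.~Arrieta and G.~Barbatis, \emph{Stability estimates in $H^1_0$ for solutions of elliptic equations in varying domains}, arXiv:1205.2027.

\bibitem{AM} B.~Ayuso and L.~D.~Marini, \emph{Discontinuous Galerkin methods for advection-diffusion-reaction problems}, SIAM J. Numer. Anal. \textbf{47} (2009), 1391--1420.

\bibitem{EP} H.~Egger and N.~Philippi, \emph{On the transport limit of singularly perturbed convection-diffusion problems on networks}, Math. Methods Appl. Sci., doi:10.1002/mma.7084; arXiv:2004.09490.

\bibitem{GJN} M.~Gahn, W.~J\"ager and M.~Neuss-Radu, \emph{Correctors and error estimates for reaction-diffusion processes through thin heterogeneous layers in case of homogenized equations with interface diffusion}, J. Comput. Appl. Math. \textbf{383} (2021), 113126.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

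\bibitem{JNP} C.~Johnson, U.~N\"avert and J.~Pitk\"aranta, \emph{Finite element methods for linear hyperbolic problems}, Comput. Methods Appl. Mech. Engrg. \textbf{45} (1984), 285--312.

\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, in: Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{MPR} T.~Mel'nyk, S.~Pop and C.~Rohde, \emph{Multiscale hyperbolic-parabolic models for nonlinear reactive transport in heterogeneously fractured porous media}, arXiv:2602.16439.

\bibitem{MR22} T.~Mel'nyk and C.~Rohde, \emph{Asymptotic expansion for convection-dominated transport in a thin graph-like junction}, arXiv:2208.05812.

\bibitem{MR23} T.~Mel'nyk and C.~Rohde, \emph{Asymptotic approximations for semilinear parabolic convection-dominated transport problems in thin graph-like networks}, arXiv:2302.10105.

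\bibitem{MR} T.~Mel'nyk and C.~Rohde, \emph{Dimension reduction and asymptotic approximation of reactive transport in a bulk domain with a branched thin fracture}, arXiv:2607.29605.

\bibitem{SS} G.~Savar\'e and G.~Schimperna, \emph{Domain perturbations and estimates for the solutions of second order elliptic equations}, J. Math. Pures Appl. \textbf{81} (2002), 1071--1112.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
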